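\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Twistless Tori near the $p:-q$ Resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the tori with vanishing twist near a $p:-q$ resonant equilibrium of an integrable Hamiltonian system, without truncating the normal form. When the resonant term is the leading non-linear term, the number on an energy level is governed by the order of the isotropy group of the normal mode on that level. There is exactly one twistless torus for order $1$ and none for orders $2$ and $3$. For higher orders there is generically one or none, according to the sign of a product of two normal form coefficients. Schmidt and Dullin conjectured that the twist does not vanish for $p,q>1$. We prove this for the truncated normal form, and show that it survives arbitrary higher order terms only for the $2:-3$ resonance. When the non-resonant terms lead, the twistless tori correspond to the inflection points of a polynomial. In particular there are none for generic systems with $p+q\ge5$.
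\end{abstract}

\section{Introduction}

An energy level of an integrable system with two degrees of freedom carries one-parameter families of invariant tori. The derivative of the rotation number along such a family is the twist. The isoenergetic KAM theorem requires it to be non-zero, and perturbations of a twistless torus produce reconnecting island chains and meandering invariant curves, see \cite{DMS}. Singular fibres can force the twist to vanish. Dullin and V\~u Ng\d{o}c \cite{DVN} proved this for focus-focus points with loxodromic eigenvalues, and Cushman, Dullin, Han{\ss}mann and Schmidt \cite{CDHS} for the $1:-2$ resonance.

The $p:-q$ resonance is best known for its fractional monodromy \cite{NSZ,SMPJJ}. Schmidt and Dullin \cite{SD} derived it from the action of the normal form that consists of the quadratic part and the lowest resonant term. Efstathiou and Broer \cite{EB} and Martynchuk and Efstathiou \cite{ME} have since shown that fractional monodromy is determined by the circle action, so that higher order terms play no role in it. For the same truncated normal form it is shown in \cite{SD} that the twist vanishes near the $1:-q$ resonance. For $p,q>1$ Schmidt and Dullin conjectured that it does not vanish at regular values. We are not aware of later progress on this question.

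The present paper determines the number of twistless tori. It goes beyond \cite{SD} in two respects. First, all regular tori near the singular fibre are controlled, including those arbitrarily close to critical values. This gives uniqueness of the twistless torus of \cite{SD} and a proof of the conjecture near the equilibrium. Second, the normal form is not truncated, and this changes the answer.

A small negative energy level contains a normal mode with isotropy $\Z_q$. If the resonant term is the leading non-linear term, the number of twistless tori on this level is
\begin{equation}\label{count}
\begin{cases}
1 & \text{for } q=1,\\
0 & \text{for } q=2,3,\\
1 & \text{for } q\ge4 \text{ and } \beta_1\beta_2>0,\\
0 & \text{for } q\ge4 \text{ and } \beta_1\beta_2<0.
\end{cases}
\end{equation}
Here $\beta_1,\beta_2$ are coefficients of the first non-resonant term, however high its order may be. For positive energy $p$ takes the place of $q$. Thus, unlike monodromy, the twist depends on the terms that are used to make the fibres compact. We also count the twistless tori when the non-resonant terms have lower order than the resonant one. This is the generic situation for $p+q\ge5$, and it is excluded in \cite{SD}. The case of equal orders, which includes the generic $1:-3$ resonance, is not treated.

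The splitting of an orbit into a part near the equilibrium and a smooth remainder is taken from \cite{DVN,CDHS,SD}. That twistless tori can be born from a periodic orbit close to a resonance is known from Dullin, Meiss and Sterling \cite{DMS}.

We begin with the normal form and reduce it at fixed energy. After describing the singular fibre we express the twist as the derivative of a period. Rescaling leads to three limiting systems, whose periods we analyse. The last two sections contain the counts.

\section{Resonant Normal Forms}

Let $p,q$ be coprime positive integers with $N=p+q\ge3$. No order between $p$ and $q$ is assumed. Near the equilibrium $O$ we use canonical polar coordinates $z_i=\sqrt{A_i}\,e^{\mathrm{i}\phi_i}$ and put
\[
J=pA_1-qA_2,\qquad \psi=q\phi_1+p\phi_2 .
\]
Let $H$ be a smooth function that commutes with $J$ and satisfies $H=J+O(|z|^3)$. By the theorem of Schwarz \cite{Schwarz}, a smooth invariant function is a smooth function of the generating polynomial invariants, here $A_1$, $A_2$ and $z_1^qz_2^p$. Hence
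\begin{equation}\label{H}
H=J+B(A_1,A_2)+\re\big(c\,z_1^qz_2^p\big),
\end{equation}
where $B$ is smooth and $c$ is a smooth complex function of the invariants. We fix such a representation and assume $c(0)\neq0$. After a rotation $c(0)=\mu>0$. The truncated normal form of \cite{SD} has $B=0$ and $c=\mu$.

Write $B=B_M+O(|A|^{M+1})$, where $B_M$ is a homogeneous polynomial of degree $M\ge2$, possibly zero. The resonant term leads if $2M>N$. The restriction of $B_M$ to $J=-1$ is the polynomial
\begin{equation}\label{P}
P(x)=B_M(qx,\,px+1/q)=\beta_0+\beta_1x+\beta_2x^2+\dots+B_M(q,p)\,x^M .
\end{equation}

Replacing $H$ by $-H$ and exchanging the two oscillators gives, after a rotation, a Hamiltonian of the form \eqref{H} with $p$ and $q$ exchanged. It is therefore enough to study the levels
\[
H=-\eta,\qquad \eta\ge0 .
\]

The letter $C$ denotes constants that do not depend on the point or on $\eta$. Smooth convergence means convergence of all derivatives, uniformly on compact sets.

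\section{Isoenergetic Reduction}

Put
\[
s=A_1/q,\qquad a=ps+\eta/q,\qquad t=s+\eta,\qquad F(s)=\mu\,(qs)^{q/2}a^{p/2}.
\]
The equation $H=-\eta$ reads $A_2=a+(H-J)/q$. Since $H-J=O(|A|^{3/2})$, it forces $A_2/a$ to be close to $1$ near $O$, and there $\partial H/\partial A_2$ is close to $-q$. So the energy level is a graph
\[
A_2=a+G(s,\psi;\eta)/q,\qquad G=H-J=-\eta-J .
\]
Its quotient by the flow of $J$ is the plane of $\zeta=\sqrt s\,e^{\mathrm{i}\psi/q}$ modulo $\Z_q$, and the invariant tori project to level curves of $G$. The point $\zeta=0$ is the normal mode, or $O$ itself if $\eta=0$. It is critical for $(J,H)$ if $q\ge2$ or $\eta=0$. We use these coordinates for $s\le s_0$, with $s_0$ small and fixed.

\begin{lemma}\label{form}
With $Z=Fe^{\mathrm{i}\psi}$ we have $G=G_0(s,\eta)+\re(\gamma Z)$. Here $G_0$ is smooth and $G_0=B_M(qs,a)+O(t^{M+1})$. The factor $\gamma$ is a smooth function of
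\begin{equation}\label{args}
s,\quad \eta,\quad Z,\quad G_0/a,\quad Z/a,
\end{equation}
and equals $1$ when these arguments vanish.
\end{lemma}

\begin{proof}
Define $G_0$ by $G_0=B(qs,a+G_0/q)$, using the implicit function theorem. Its expansion follows from $2M-1\ge M+1$. Put $w=G-G_0$ and $r=A_2/a=1+(G_0+w)/(qa)$. Then $z_1^qz_2^p=r^{p/2}Z/\mu$ and $B(qs,A_2)=G_0+wD(s,\eta,w)$, with $D$ smooth and $D(0)=0$. The energy equation becomes $\mu(1-D)w=r^{p/2}\re(cZ)$. It is solved by $w=\re(\gamma Z)$ if
\[
\gamma=\frac{r^{p/2}\,c}{\mu(1-D)} .
\]
The right hand side is a smooth function of $\gamma$ and of \eqref{args}. It equals $1$ for all $\gamma$ when the arguments \eqref{args} vanish, so the implicit function theorem applies.
\end{proof}

Subtracting a constant from $G$ we obtain the reduced Hamiltonian
\begin{equation}\label{E}
E(s,\psi)=b(s)+F(s)\re(\gamma e^{\mathrm{i}\psi}),\qquad b(s)=G_0(s,\eta)-G_0(0,\eta).
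\end{equation}
Its value is denoted by $k$. On an energy level $k+J$ is constant. As $\eta\to0$,
\begin{equation}\label{blimit}
\eta^{-M}b(\eta x)\to P(x)-P(0)\quad\text{smoothly.}
\end{equation}

The arguments \eqref{args} are $O(t^{1/2})$, and so are all their derivatives with respect to $s\partial_s$ and $\partial_\psi$. The same is then true of $\gamma-1$. Under a rescaling $s=s_*x$ with $s_*,\eta\to0$ we therefore have $\gamma\to1$, uniformly for bounded $x$ and smoothly for $x>0$. If $s_*\le\eta$, then $a/\eta$ is bounded below, and the convergence is smooth on the whole rescaled $\zeta$-plane.

\section{The Singular Fibre}

In order to speak of tori we make the following standing assumption.
\begin{itemize}
\item[(C)] $J$ and $H$ are commuting functions on a symplectic four-manifold, $J$ generates a circle action, and \eqref{H} holds near $O$. The component $\Lambda$ of $\{J=H=0\}$ through $O$ is compact, and $O$ is the only critical point of $(J,H)$ on it.
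\end{itemize}
Take a compact neighbourhood of $\Lambda$ that meets $\{J=H=0\}$ only in $\Lambda$, and intersect it with $\{|J|,|H|<\rho\}$. For small $\rho$ this gives a neighbourhood $U$ with compact fibres, which shrinks to $\Lambda$ as $\rho\to0$. All tori below are regular tori in $U$.

If $2M<N$ and $B_M(q,p)\ne0$, then $\Lambda=\{O\}$ and (C) holds in a small ball. In the other case that we consider, (C) does not restrict the germ of $H$ either.

\begin{lemma}\label{fibre}
Let $2M>N$. Under (C) the set $\Lambda\setminus\{O\}$ is a single cylinder. Every germ \eqref{H} has an extension that satisfies (C).
\end{lemma}

\begin{proof}
On $J=0$ we have $H=\mu's^{N/2}(\cos\psi+e)$, where $\mu'>0$ and $e$, $se_s$, $e_\psi$ are $O(s^{1/2})$. So $\Lambda\setminus\{O\}$ has exactly two ends, at $\psi=\pm\pi/2$. Each of its components is a non-compact orbit of the joint flow that contains circles of the flow of $J$. It is thus a cylinder, and accounts for both ends.

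For the extension, add a function of $pA_1+qA_2$ that equals $\mu's^{N/2}\chi(s)$ on $J=0$. Choose $\chi\ge0$ so that it vanishes near $0$, satisfies $s\chi'\ge\chi$, and reaches the value $2$ at a small $s$. The curve $\cos\psi+e+\chi=0$ then closes up. At a singular point of this curve $\sin\psi$ would be small, hence $\chi$ would be close to $1$. But then $s\chi'+se_s>0$, so there is no such point.
\end{proof}

For $2M>N$ a torus therefore projects either to a closed level curve of $E$ in $s<s_0$, or to an \emph{open} curve with two end points on $s=s_0$. In the second case the rest of the torus is close to the compact cylinder $\Lambda\setminus\{s<s_0\}$.

\section{Dynamics near the Equilibrium}

\subsection{The Rotation Number}

Let $(J,I)$ be actions near a torus. Along an energy level the rotation number is $R=-dI/dJ=dI/dk$. We call $\tau=2\pi\,dR/dk$ the twist, and the torus \emph{twistless} if $\tau=0$. This is exactly the failure of isoenergetic non-degeneracy. Another choice of $I$ changes at most the sign of $\tau$.

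Let $T(k)$ be the time that the flow $\dot s=-E_\psi$, $\dot\psi=E_s$ needs to traverse the closed or open level curve in $s\le s_0$.

\begin{proposition}\label{twist}
For closed curves $\tau=T'(k)$. For open curves $\tau=T'(k)+\tau_0(\eta,k)$, where $\tau_0$ is smooth in a full neighbourhood of $(0,0)$.
\end{proposition}

\begin{proof}
We have $A_1d\phi_1+A_2d\phi_2=s\,d\psi-(J/q)\,d\phi_2$, and $\phi_2$ is defined because $A_2>0$. Integrate this form over a cycle that covers a closed level curve once. This gives $2\pi I=\oint s\,d\psi$ up to an affine function of $k$, and the derivative of the integral is $T$.

For an open curve compose the cycle of a lift of the curve and an arc outside $\{s<s_0\}$. The map $(J,H)$ is a submersion along the compact cylinder $\Lambda\setminus\{s<s_0\}$. Hence the outer arc and its end points can be chosen to depend smoothly on $(\eta,k)$ near $(0,0)$. The variation of $2\pi I$ is the symplectic area swept out by the cycle. By Stokes' theorem $2\pi\,dI/dk$ is the sum of $T(k)$, a constant, and smooth contributions from the outer arc and the end points.
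\end{proof}

In \cite{SD} the outer arc is replaced by an integral to infinity. That integral is also smooth in $(\eta,k)$, so what follows applies to the rotation number defined there as well.

\subsection{The Limiting Periods}

For a Hamiltonian $g(x,\psi)$ we write $T(\kappa)$ for the time along a component of $g=\kappa$. For an unbounded component let $T_L$ be the time spent in $x\le L$, and put $T'=\lim_{L\to\infty}T_L'$. This makes sense even in the one case below where $T$ diverges, namely $f=x^2$.

\begin{lemma}\label{models}
\begin{enumerate}
\item[(i)] Let $g=\sqrt{f(x)}\cos\psi$, where $f=x^q(1-\theta+\theta x)^p$ with $0\le\theta\le1$ and $\deg f\ge2$. Then $\kappa T'(\kappa)<0$ for $\kappa\ne0$. If $q=1$ and $\theta<1$, then $T$ is smooth and even, and $T''(0)<0$.
\item[(ii)] Let $g=x+x^{q/2}\cos\psi$ with $q\ge3$. The critical points are a centre at $x=0$ and one non-degenerate saddle, with value $\kappa_c>0$. On every regular level curve $T'\ne0$. The closed curves have $0<\kappa<\kappa_c$ and
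\begin{equation}\label{series}
\frac{T(\kappa)}{2\pi}=\sum_{l\ge0}\frac{(lq)!}{4^l\,l!^2\,(lq-2l)!}\,\kappa^{l(q-2)}
=1+\frac{q(q-1)}4\kappa^{q-2}+\cdots .
\end{equation}
\item[(iii)] Let $g=y^2/2-\lambda\cos\psi$ with $y$ real and $\lambda\ge0$. Then $T'\ne0$ on every regular level curve, and also at the centre if $\lambda>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The polynomial $f$ is increasing and has $f''>0$ for $x>0$. So its inverse $\xi$ has $\xi''<0$. From
\[
T_L=2\int_{\xi(\kappa^2)}^L\frac{dx}{\sqrt{f-\kappa^2}}=2\int_0^{f(L)-\kappa^2}\xi'(\kappa^2+v)\frac{dv}{\sqrt v}
\]
we obtain $T'=4\kappa\int_0^\infty\xi''(\kappa^2+v)\,v^{-1/2}dv$, since the boundary term tends to zero. If $q=1$ and $\theta<1$, then $\xi$ is smooth at $0$. Both claims follow.

(ii) The saddle is at $\psi=\pi$ and $x_c=(2/q)^{2/(q-2)}$, with $\kappa_c=(1-2/q)x_c$. The level $\kappa$ projects to the set $|\kappa-x|\le x^{q/2}$. There are three families of regular curves.

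For $0<\kappa<\kappa_c$ there is a closed curve in $x<x_c$. For small $\kappa$, Lagrange inversion of $x=\kappa-x^{q/2}\cos\psi$ gives
\[
x=\kappa+\sum_{n\ge1}\frac{(-\cos\psi)^n}{n!}\,\frac{d^{n-1}}{d\kappa^{n-1}}\kappa^{nq/2}.
\]
Averaging over $\psi$ and differentiating gives \eqref{series}. By Stirling's formula this series has radius of convergence $\kappa_c$, so it represents the analytic function $T$ on the whole interval. Hence $T'>0$.

For $\kappa<\kappa_c$ there is an unbounded curve in $x>x_c$. On it $\cos\psi<0$ and $2xg_x=q\kappa-(q-2)x<0$. It is a graph over $\psi$, and
\[
T=\int_{\pi/2}^{3\pi/2}\frac{d\psi}{\frac q2x^{q/2-1}|\cos\psi|-1}.
\]
At fixed $\psi$ we have $\partial x/\partial\kappa=1/g_x<0$. Hence $T'>0$.

For $\kappa>\kappa_c$ the level is one unbounded curve. Cutting it at $x=\kappa$ gives
\[
T=\int_{-\pi/2}^{\pi/2}\frac{d\psi}{1+\frac q2x^{q/2-1}\cos\psi}
+2\int_1^\infty\frac{dy}{\sqrt{\kappa^{q-2}y^q-(y-1)^2}} .
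\]
In the first integral $\partial x/\partial\kappa>0$. So both terms have negative derivative.

(iii) For rotations $T=\int_0^{2\pi}(2\kappa+2\lambda\cos\psi)^{-1/2}d\psi$, so $T'<0$. For librations $T=4\lambda^{-1/2}\int_0^{\pi/2}(1-m\sin^2\varphi)^{-1/2}d\varphi$ with $m=(\kappa+\lambda)/(2\lambda)$, so $T'>0$ for $0\le m<1$.
\end{proof}

Part (iii) is classical. The closed curves in (ii) belong to the class of centres with homogeneous non-linearity, whose periods are studied in \cite{GGMM}. To pass to the limit we use the following standard facts.

\begin{lemma}\label{limit}
Let $g_n\to g$ smoothly on a surface with a fixed area form.
\begin{enumerate}
\item[(i)] Near a regular closed curve of $g$, or a compact regular arc between two transversals, the times converge smoothly as functions of the level.
\item[(ii)] Near a non-degenerate extremum the same holds up to and including the centre, if levels are measured from the extremal value of $g_n$.
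\item[(iii)] Near a non-degenerate saddle let $\kappa_n^c$ be the saddle value of $g_n$, and let $0\ne\kappa_n^c-\kappa_n\to0$. The derivative at $\kappa_n$ of the time of passage near the saddle tends to infinity, with the sign of $\kappa_n^c-\kappa_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the implicit function theorem. For the rest choose Morse coordinates $(u,v)$ for $g_n$ that converge smoothly. The area form is $\varpi_n\,du\wedge dv$, with $\varpi_n$ converging smoothly to a positive function. On $u^2+v^2=\eps$ the period is $\frac12\int_0^{2\pi}\varpi_n(\sqrt\eps\cos\varphi,\sqrt\eps\sin\varphi)\,d\varphi$. This is smooth and even in $\sqrt\eps$, which gives (ii). On $uv=\eps>0$ the time in $0<u,v\le d$ is
\[
\int_{\sqrt\eps}^d\big(\varpi_n(u,\eps/u)+\varpi_n(\eps/u,u)\big)\frac{du}u .
\]
Its derivative is $-\varpi_n(0,0)/\eps+O(\eps^{-1/2})$, uniformly in $n$. The other quadrants are treated in the same way.
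\end{proof}

\subsection{Scaling}

In this subsection $2M>N$, and we assume that
\begin{equation}\label{tame}
q\le4,\quad\text{or}\quad B\text{ is divisible by }A_1^{\lceil q/2\rceil},\quad\text{or}\quad\beta_1\ne0 .
\end{equation}
Although $b$ has higher order than $F$, it can dominate close to the normal mode. Let
\[
\delta=b'(0)=\beta_1\eta^{M-1}+O(\eta^M).
\]
We define an inner scale $\sigma=\sigma(\eta)$. Put $\sigma=\eta$ if $q=1$, and $\sigma=0$ if $q=2$ or $\eta=0$. Otherwise put
\begin{equation}\label{sigma}
\sigma^{q/2-1}=\frac{|\delta|}{\mu\,q^{(q-p)/2}\,\eta^{p/2}} .
\end{equation}
In this last case $(\sigma/\eta)^{q/2-1}=O(\eta^{M-N/2})$. Hence $\sigma/\eta\to0$, and $|\delta|\sigma/F(\sigma)\to1$ as $\eta\to0$ through values with $\sigma>0$.

\begin{lemma}\label{small}
For $s_1\ge\sigma$, $s_1>0$, $t_1=s_1+\eta$ and every $i\ge0$,
\[
\sup_{0\le s\le s_1}s_1^i\,|b^{(i)}(s)|\le C_i\,F(s_1)\big((\sigma/s_1)^{1/2}+t_1^{1/2}\big).
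\]
If $q\ge3$ and $\eta\to0$ with $\sigma>0$, then $b(\sigma x)/(\delta\sigma)\to x$ smoothly on $x\ge0$.
\end{lemma}

\begin{proof}
The function $G_0$ vanishes to order $M\ge(N+1)/2$, and $F(s_1)$ is comparable to $(s_1/t_1)^{q/2}t_1^{N/2}$. So for $i\ge1$ and $s\le s_1$,
\[
s_1^i|b^{(i)}(s)|\le C(s_1/t_1)^it_1^M\le CF(s_1)\,(s_1/t_1)^{i-q/2}\,t_1^{1/2}.
\]
Together with $b(0)=0$ this proves the estimate for $s_1\ge\eta$. For $s_1<\eta$ it shows, by Taylor's formula, that
\[
b(s)=\sum_{1\le l<q/2}\delta_ls^l+\tilde b(s),\qquad
\sup_{s\le s_1} s_1^i|\tilde b^{(i)}(s)|\le C_iF(s_1)\,t_1^{1/2},
\]
where $\delta_1=\delta$ and $\delta_l=O(\eta^{M-l})$.

The sum is zero if $q\le2$ or if $A_1^{\lceil q/2\rceil}$ divides $B$. It equals $\delta s$ if $q=3,4$. If $\beta_1\ne0$, then $|\delta_l|s_1^l\le C(s_1/\eta)^{l-1}|\delta|s_1$. For $q\ge3$ we have $|\delta|s_1\le F(s_1)(\sigma/s_1)^{q/2-1}$ by \eqref{sigma}, and the estimate follows. The last claim follows from the same decomposition with $s_1$ a fixed multiple of $\sigma$, because $\sigma/\eta\to0$.
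\end{proof}

Now let $\eta\to0$ and $s_*\to0$ with $s_*\ge\sigma$ and $s_*>0$. Choose $F_*$ with $F_*/F(s_*)\to1$, and put
\begin{equation}\label{scale}
g(x,\psi)=E(s_*x,\psi)/F_*,\qquad\kappa=k/F_*,\qquad\tau_*(\kappa)=F_*^2\,\tau/s_* .
\end{equation}
On closed curves $\tau_*$ is the derivative of the period of $g$. On open curves only a bounded range of $x$ matters, by the next lemma.

\begin{lemma}\label{tail}
Let $\kappa$ be bounded and $L$ large. In $x\ge L$ the level set consists of the two ends of the open curve. If $T_L$ is the time that this curve spends in $x\le L$ under the flow of $g$, then $\tau_*-T_L'$ and its $\kappa$-derivative are bounded by $C/L+o(1)$.
\end{lemma}

\begin{proof}
For $x\ge1$ we have $F(s_*x)\ge F_*x/C$. This is clear for $q\ge2$, and for $q=1$ it follows from $s_*\ge\eta$. So $k/F$ is small on $Ls_*\le s\le s_0$. By Lemmas \ref{form} and \ref{small} we have $E/F=\cos\psi+e$ there, where $e$ and its $\psi$-derivatives are $O(L^{-1/2}+t^{1/2})$.

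Hence the level set consists of two graphs $\psi=\psi_\pm(s,k)$ near $\pm\pi/2$, with $\partial_k\psi_\pm\ne0$ and $|\partial_k^i\psi_\pm|\le CF^{-i}$ for $i=1,2,3$. The time spent on them is $\sum_\pm\int|\partial_k\psi_\pm|\,ds$. For $i=1,2$ its $i$-th derivative, in the units \eqref{scale}, is at most
\[
C\,\frac{F_*^{i+1}}{s_*}\int_{Ls_*}^{s_0}\frac{ds}{F^{i+1}}\le C\int_L^\infty\frac{dx}{x^{i+1}}\le\frac CL .
\]
The term $\tau_0$ of Proposition \ref{twist} contributes $O(F_*^2/s_*)$, which tends to zero.
\end{proof}

The same estimate holds for the ends of the unbounded curves in Lemma \ref{models}. Suppose that $g$ converges to one of the systems (i), (ii) of that lemma. Applying Lemma \ref{limit} in $x\le L$ and then letting $L\to\infty$, we find that $\tau_*\to T'$ in $C^1$ near every regular level curve of the limit. We also find that $|\tau_*|\to\infty$ on curves that approach the level of the saddle.

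\section{Vanishing Twist for a Leading Resonant Term}

\begin{theorem}\label{main}
Assume (C) and $2M>N$. In each of the following cases there is a neighbourhood $U$ of $\Lambda$ with no twistless torus on $H=0$, in which the number $\nu$ of twistless tori on $H=-\eta$ is as stated for all sufficiently small $\eta>0$.
\begin{enumerate}
\item[(a)] If $q=1$, then $\nu=1$. On this torus $H-J=o(\eta^{N/2})$.
\item[(b)] If $q=2$ or $q=3$, then $\nu=0$.
\item[(c)] If $q\ge4$ and $B$ is divisible by $A_1^{\lceil q/2\rceil}$, then $\nu=0$.
\item[(d)] If $q\ge4$ and $\beta_1\beta_2<0$, then $\nu=0$. If $q\ge4$ and $\beta_1\beta_2>0$, then $\nu=1$, and on this torus
\begin{equation}\label{where}
\Big(\frac{A_1}{q\eta}\Big)^{q-3}=\frac{8\beta_1\beta_2+o(1)}{\mu^2\,q^{q-p+1}(q-1)(q-2)}\;\eta^{2M-N}.
\end{equation}
\item[(e)] If $q=4$, or if $q\ge5$ and $\beta_1\ne0$, then $\nu\le q-3$. For all $p$, $q\ge4$ and $M>N/2$ this bound is attained by an analytic germ with $\beta_1\ne0$.
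\end{enumerate}
In (a) and (d) the zero of the twist is simple.
\end{theorem}

\begin{proof}
Condition \eqref{tame} holds in all cases. We first locate an arbitrary sequence of twistless tori with $(\eta,k)\to0$, passing to subsequences when needed. Then we count the zeros of the twist in the region found. Since the sequence is arbitrary, a small enough $U$ contains no twistless tori outside that region.

\emph{Step 1: the outer region.} Suppose that $\sigma=0$ along the sequence, or that $|k|/F(\sigma)\to\infty$. If $\sigma=k=0$, then by Lemma \ref{small} the level set consists of two curves that run into the critical point $s=0$, and there is no regular torus. So $k\ne0$.

Define $s_*$ by $F(s_*)=F_*=|k|$. Then $s_*\to0$. Also $\sigma/s_*\to0$, because $F(L\sigma)\le L^{N/2}F(\sigma)$ for $L\ge1$. We may assume that $ps_*/(ps_*+\eta/q)\to\theta$, where $\theta=1$ if $q=1$. By Lemmas \ref{form} and \ref{small},
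\[
g\to x^{q/2}(1-\theta+\theta x)^{p/2}\cos\psi ,
\]
uniformly for bounded $x$ and smoothly for $x>0$. The levels $\kappa=\pm1$ stay away from $x=0$. Hence $\tau_*\to T'(\pm1)$, which is non-zero by Lemma \ref{models}(i). This is a contradiction.

This proves the claim about $H=0$. It also proves (c) and the case $q=2$, where $\sigma$ vanishes identically. From now on $\sigma>0$ and $k/F(\sigma)$ is bounded, and we take $s_*=\sigma$.

\emph{Step 2: $q=1$.} Here $s_*=\eta$, and we take $F_*=F(\eta)$. By \eqref{blimit} and $2M>N$ the term $b$ disappears in the limit. So $g$ converges smoothly on the whole plane to the system of Lemma \ref{models}(i) with $\theta=p/(p+1)$, which has no critical points. Thus $\tau_*\to T'$ in $C^1$ on every bounded interval. The only zero of $T'$ is the simple zero $\kappa=0$. Since $H-J=k+O(\eta^M)$, this proves (a).

\emph{Step 3: $q\ge3$.} Replacing $E$ by $-E$ and $\psi$ by $\psi+\pi$ if necessary, we may assume $\delta>0$. This does not change $\beta_1\beta_2$. Take $F_*=\delta\sigma$. By Lemmas \ref{form} and \ref{small},
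\[
g\to x+x^{q/2}\cos\psi
\]
smoothly on the whole plane. By Lemma \ref{models}(ii) and the remark after Lemma \ref{tail}, twistless tori can approach neither a regular level curve nor the level of the saddle. They are therefore closed curves around the centre, with $\kappa\to0$.

Fix a small $\kappa_0>0$. For these closed curves let $S(\kappa)=\frac1{2\pi}\oint x\,d\psi$, so that $\tau_*=2\pi S''$. It remains to count the zeros of $S''$ in $(0,\kappa_0]$. By Lemma \ref{limit}(ii), $S'$ converges smoothly on $[0,\kappa_0]$ to the series \eqref{series}. Hence $S^{(q-1)}>0$ on this interval for small $\eta$, and by Rolle's theorem $S''$ has at most $q-3$ zeros. This proves the case $q=3$ and the bound in (e).

\emph{Step 4: the centre.} Let $q\ge4$ and $b_*(x)=b(\sigma x)/(\delta\sigma)$. For fixed $\eta$, Lemma \ref{form} gives
\[
g=b_*(x)+x^{q/2}\re\big(\gamma_1(x)e^{\mathrm{i}\psi}\big)+O(x^q)
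\]
with a smooth function $\gamma_1$. With $x_0=b_*^{-1}(\kappa)$ the level curve is
\[
x=x_0-\frac{x_0^{q/2}\re\big(\gamma_1(x_0)e^{\mathrm{i}\psi}\big)}{b_*'(x_0)}+O(\kappa^{q-1}).
\]
The middle term has mean zero, so $S-b_*^{-1}$ vanishes to order $q-1$ at $\kappa=0$. Both $S$ and $b_*^{-1}$ converge smoothly, the second to the identity. By Taylor's formula with integral remainder,
\begin{equation}\label{centre}
S''(\kappa)=(b_*^{-1})''(\kappa)+\kappa^{q-3}v(\kappa),
\end{equation}
where $v$ converges smoothly on $[0,\kappa_0]$. By \eqref{series} its limit is positive, with value $q(q-1)(q-2)/4$ at $0$.

Let $\beta_1\beta_2\ne0$ and $\eps=\sigma/\eta$. Then $b_*(x)=\hat b(\eps x)/\eps$, where $\hat b(y)=b(\eta y)/(\delta\eta)$. By \eqref{blimit}, $\hat b$ converges smoothly to $y+(\beta_2/\beta_1)y^2+\cdots$. Hence $(b_*^{-1})''=-\eps u$, with $u\to2\beta_2/\beta_1$ in $C^1[0,\kappa_0]$.

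If $\beta_1\beta_2<0$, both terms in \eqref{centre} are positive. If $\beta_1\beta_2>0$, the zeros are the solutions of $\kappa^{q-3}v/u=\eps$. The left hand side vanishes at $0$, has positive derivative on $(0,\kappa_0]$, and exceeds $\eps$ at $\kappa_0$. So there is exactly one zero. It is simple and satisfies
\[
\kappa^{q-3}=\frac{8\beta_2/\beta_1+o(1)}{q(q-1)(q-2)}\,\eps .
\]
On this torus $s/\eta=\eps\kappa(1+o(1))$. By \eqref{sigma}, $\eps^{q-2}=(\beta_1^2+o(1))\,\mu^{-2}q^{p-q}\eta^{2M-N}$. These relations give \eqref{where}, and (d) is proved.

\emph{Step 5: the bound is attained.} For a large integer $n$ let $G_0(s,\eta)$ be the polynomial with
\[
G_0=\eta^{M-1}s+O(s^2),\qquad\partial_s^2G_0=\eta^M\prod_{l=1}^{q-4}(s-l\eta^n).
\]
Define an analytic function $B$ by $B=G_0(A_1/q,-J-B)$, put $c=\mu$, and extend the germ by Lemma \ref{fibre}. Then $G_0$ is the function of Lemma \ref{form}, and $\beta_1=1$. Both $\delta$ and $\sigma$ are constant multiples of powers of $\eta$ that do not depend on $n$.

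Evaluate \eqref{centre} at $\kappa_l=b_*\big((l+\frac12)\eta^n/\sigma\big)$ for $l=0,\dots,q-4$. The first term is $-b_*''/(b_*')^3$. Its size is comparable to $(\sigma/\delta)\,\eta^{M+n(q-4)}$, its sign alternates with $l$, and it is negative for $l=q-4$. The second term is $O\big((\eta^n/\sigma)^{q-3}\big)$, which is negligible in comparison if $n$ is large. Since $S''(\kappa_0)>0$, there are $q-3$ changes of sign.
\end{proof}

Applying the theorem to both signs of the energy answers the question of \cite{SD}.

\begin{corollary}
Assume (C) and $2M>N$.
\begin{enumerate}
\item[(i)] Let $B$ be divisible by $A_1^{\lceil q/2\rceil}A_2^{\lceil p/2\rceil}$, as it is for the truncated normal form. If $p,q>1$, the twist does not vanish on any regular torus near $\Lambda$. If $p=1$, it vanishes on exactly one torus for each small $H>0$, and on none with $H\le0$.
\item[(ii)] If $\{p,q\}=\{2,3\}$, the twist does not vanish near $\Lambda$, whatever the terms of order higher than $N$ are.
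\item[(iii)] For every other coprime pair $p,q>1$ and every $M>N/2$, twistless tori accumulate at the equilibrium of
\[
H=J+\mu\re(z_1^qz_2^p)+(pA_1+qA_2)^M .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (i) and (ii) follow from (a), (b) and (c). In (iii) the restriction of $H$ to $J=0$ has the form $s^{N/2}(\mu'\cos\psi+c's^{M-N/2})$ with $\mu',c'>0$, so (C) holds. One of $p,q$ is at least $4$. For the corresponding sign of the energy $P=\pm(1+2pqx)^M$. Hence $\beta_1\beta_2>0$, and (d) applies.
\end{proof}

\section{Vanishing Twist for Leading Non-Resonant Terms}

For $2M<N$ the resonant term is a small perturbation. It still changes the foliation near the circles $P'(x)=0$, where it opens islands. The next theorem includes the tori in these islands and those next to their separatrices.

\begin{theorem}\label{nonres}
Let $2M<N$. Assume that $P$ has degree $M$, that $\beta_1\beta_2\ne0$, and that the positive zeros of $P'P''$ are simple. Then $O$ has a neighbourhood with no twistless torus on $H=0$, in which the number of twistless tori on $H=-\eta$ equals the number of positive zeros of $P''$ for all sufficiently small $\eta>0$.
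\end{theorem}

\begin{proof}
Since $B_M(q,p)\ne0$ and $F=o(t^M)$, we have $|E|\ge s^M/C$ for $C\eta\le s\le s_0$. So all level curves near $O$ are closed and lie in $s\le C\max(\eta,|k|^{1/M})$. By Proposition \ref{twist}, $\tau=T'$. Consider a sequence of twistless tori with $(\eta,k)\to0$.

Suppose that $\eta=o(|k|^{1/M})$, and put $s=|k|^{1/M}x$. Then $E/|k|\to B_M(q,p)x^M$, uniformly for bounded $x$ and smoothly for $x>0$. The curves converge to a circle with $x>0$. The limiting period is a multiple of $x^{1-M}$ and has non-zero derivative, which is a contradiction.

Hence we may assume that $k/\eta^M$ is bounded. Put $s=\eta x$ and $\eps=\eta^{N/2-M}$. Then
\[
g=E/\eta^M=b_\eta(x)+\eps\,w_\eta(x,\psi),
\]
where $b_\eta\to P-P(0)$ and $w_\eta\to\mu(qx)^{q/2}(px+1/q)^{p/2}\cos\psi$, smoothly on the whole plane. Along a subsequence the curves converge to a circle $x=x_\infty\ge0$.

Suppose that $P'(x_\infty)=0$. Then $x_\infty>0$ and $P''(x_\infty)\ne0$, so $b_\eta$ has a critical point $x_\eta\to x_\infty$. Let $\kappa$ be the value of $g$ on the curve, and put
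\[
r^2=\max\big(\eps,\,|\kappa-b_\eta(x_\eta)|\big),\qquad x=x_\eta+ry .
\]
Then $r\to0$, and $y$ is bounded on the curves. Along a subsequence
\[
r^{-2}\big(g-b_\eta(x_\eta)\big)\to\tfrac12P''(x_\infty)y^2+\lambda\cos\psi
\]
smoothly, and the rescaled levels converge. If $\lambda=0$, the limiting level is $\pm1$ and is regular. Up to signs and units this is the system of Lemma \ref{models}(iii). By Lemma \ref{limit} the derivative of the period is eventually non-zero, whether the curves approach a regular curve, the centre or the separatrix. This is again a contradiction.

So $P'(x_\infty)\ne0$. By Lemma \ref{limit}(i), or (ii) if $x_\infty=0$, the period converges smoothly to $2\pi/|P'(x)|$ near $x_\infty$. The derivative of this function with respect to the level is $-2\pi P''/|P'|^3$. Thus $x_\infty$ is a zero of $P''$, and it is positive because $\beta_2\ne0$. Conversely, each positive zero of $P''$ is simple and has $P'\ne0$. By the same convergence it gives exactly one twistless torus for every small $\eta>0$.
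\end{proof}

For $M=2$ the polynomial $P''=2B_2(q,p)$ is constant, and $B_2(q,p)\ne0$ is Arnold's non-degeneracy condition at the equilibrium. Applying the theorem to both signs of the energy gives the generic case.

\begin{corollary}
Let $p+q\ge5$. Assume that $B_2(q,p)\ne0$, and that the linear form $q\,\partial B_2/\partial A_1+p\,\partial B_2/\partial A_2$ vanishes on neither coordinate axis. Then the twist is non-zero on every regular torus near the equilibrium.
\end{corollary}

\end{document}
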